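\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hfill \ensuremath{\Box}}
\newenvironment{proof}
      {\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A short proof of the Erd\H{o}s--Fajtlowicz conjecture\\
on chromatic number and clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\chi(G)$ for the chromatic number of a graph $G$, and $\sigma(G)$ for
the largest $t$ such that $G$ contains a subdivision of $K_t$. Erd\H{o}s and
Fajtlowicz conjectured in 1981 that $\chi(G)/\sigma(G)=O(n^{1/2}/\log n)$ for
graphs on $n$ vertices. Fox, Lee and Sudakov proved this by combining dependent
random choice, an argument of Erd\H{o}s and Szemer\'edi, and the theorem that
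average degree $Ct^2$ forces a subdivision of $K_t$. We give a short
self-contained proof that uses none of these three tools. It rests on passing
to an induced subgraph $F$ that minimizes $\alpha(F)/|V(F)|^{2/3}$, where
$\alpha(F)$ is the independence number.
\end{abstract}

\section{Introduction}

A {\em subdivision} of $K_t$ consists of $t$ {\em branch vertices} and a path
between each two of them, where the interiors of the paths avoid one another
and the branch vertices. Write $\sigma(G)$ for the largest $t$ such that the
graph $G$ contains a subdivision of $K_t$. Haj\'os conjectured that the
chromatic number $\chi(G)$ never exceeds $\sigma(G)$. Catlin \cite{Ca} found
counterexamples, and Erd\H{o}s and Fajtlowicz \cite{EF} then showed that almost
every graph on $n$ vertices has $\chi(G)/\sigma(G)=\Omega(n^{1/2}/\log n)$.
They conjectured that the largest value $H(n)$ of this ratio among graphs on
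$n$ vertices has the same order. Fox, Lee and Sudakov \cite{FLS} confirmed the
conjecture.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every graph $G$ on $n\ge 2$
vertices satisfies $\chi(G)/\sigma(G)\le Cn^{1/2}/\log n$.
\end{theorem}

The proof in \cite{FLS} treats dense and sparse graphs separately, with a
further division according to the independence number. It uses dependent random
choice, an argument of Erd\H{o}s and Szemer\'edi \cite{ES}, and the theorem of
Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} that
average degree $d$ forces $\sigma(G)=\Omega(d^{1/2})$. Recently Liu and Luo
\cite{LL} proved that graphs with no subdivision of $K_t$ are
$O(t^2/\log t)$-colorable. This gives Theorem \ref{main} when
$\sigma(G)=O(n^{1/2})$, but their argument is longer and relies on \cite{FLS}.

In this paper we prove Theorem \ref{main} from first principles, by one
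argument that covers all densities and all independence numbers. For large $n$
it gives $C=1000$, whereas the constant stated in \cite{FLS} (for all $n$) is
$10^{120}$.

For a set $W$ of vertices, let $\alpha(W)$ be the size of a largest independent
subset of $W$. Call a graph with $n$ vertices and independence number $\alpha$
{\em reduced} if
\begin{equation}\label{reduced}
\alpha(W)\ \ge\ \alpha\cdot\left(\frac{|W|}{n}\right)^{2/3}
\qquad\mbox{for every set $W$ of vertices.}
\end{equation}
It is enough to find large clique subdivisions in such graphs.

\begin{theorem}\label{main1}
There is an absolute constant $n_0$ such that every reduced graph $G$ with
$n\ge n_0$ vertices and independence number $\alpha$ satisfies
\[ \sigma(G)\ \ge\ \frac{n^{1/2}\log n}{320\,\alpha}. \]
\end{theorem}

Several ideas in the proof come from earlier work. As in \cite{FLS}, we color
by removing maximum independent sets, and we build the subdivision on a set
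with few nonadjacent pairs, found by repeatedly passing to a subset of smaller
independence number. Extracting an expander by an extremal choice, and joining
vertices in it by growing balls around them, is the method of Koml\'os and
Szemer\'edi \cite{KS}. Expansion of independent sets was used by Erd\H{o}s,
Faudree, Rousseau and Schelp \cite{EFRS} for Ramsey numbers, and by Buci\'c,
Fox and Sudakov \cite{BFS} for clique minors. The simplification here has two
sources. Condition (\ref{reduced}) makes every set expand in proportion to its
own independence number, so edge densities never have to be tracked. Moreover,
we choose the branch vertices in independent groups, which guarantees that few
of them run out of unused neighbors.

\medskip

\noindent\textbf{Notation}. We write $G[W]$ for the subgraph induced by $W$,
$N(v)$ for the set of neighbors of a vertex $v$, and $N[A]$ for
$A\cup\bigcup_{v\in A}N(v)$. Logarithms have base $e$. Asymptotic notation
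refers to $n\to\infty$ and is uniform over the graphs considered.

\section{Deducing Theorem \ref{main} from Theorem \ref{main1}}

Let $G$ have $n\ge 2$ vertices, and let $\theta$ be the minimum of
$\alpha(W)/|W|^{2/3}$ over all nonempty $W\subseteq V(G)$. Let $F$ be the
subgraph induced by a set attaining the minimum, and let $m=|V(F)|$. By
minimality, $F$ is reduced.

Color $G$ by repeatedly giving a new color to a maximum independent set among
the uncolored vertices. If $x$ vertices are uncolored, the next color is given
to $y\ge\theta x^{2/3}$ of them, and by concavity
$x^{1/3}-(x-y)^{1/3}\ge y/(3x^{2/3})\ge\theta/3$. Thus each color lowers the
cube root of the number of uncolored vertices by at least $\theta/3$, and so
\[ \chi(G)\ \le\ \frac{3n^{1/3}}{\theta}\ =\ \frac{3n^{1/3}m^{2/3}}{\alpha(F)}. \]

We may assume that $n_0\ge e^6$, so that $x^{1/6}/\log x$ increases for
$x\ge n_0$. If $m<n_0$, then
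$\chi(G)/\sigma(G)\le 3n_0n^{1/3}=o(n^{1/2}/\log n)$. Otherwise Theorem
\ref{main1} applies to $F$ and gives
\[ \frac{\chi(G)}{\sigma(G)}\ \le\ \frac{\chi(G)}{\sigma(F)}
\ \le\ 960\,n^{1/3}\,\frac{m^{1/6}}{\log m}\ \le\ 960\,\frac{n^{1/2}}{\log n}. \]
This proves Theorem \ref{main}. \qed

\section{Tools and the idea of the proof}

We need two lemmas, one to supply the paths of the subdivision and one to
supply its branch vertices. The first says that two vertices of a reduced graph
are hard to separate if their neighborhoods contain large independent sets.

\begin{lemma}\label{paths}
Let $G$ be a reduced graph with $n$ vertices and independence number $\alpha$,
and let $r=n/\alpha$.
\begin{enumerate}
\item[(i)] Every set $A$ of vertices satisfies $|N[A]|\ge r\,\alpha(A)$.
\item[(ii)] Let $1\le\beta\le\alpha$, and let $X$ be a set of at most
$\beta r/10$ vertices. Let $u,v\in X$ be distinct vertices with
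$\alpha(N(u)\setminus X)\ge\beta$ and $\alpha(N(v)\setminus X)\ge\beta$. Then
$u$ and $v$ are joined by a path with at most $18\log(e\alpha/\beta)$ internal
vertices, none of which lies in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $W=V(G)\setminus N[A]$. The sets $A$ and $W$ are disjoint and no edge
joins them, so $\alpha(A)+\alpha(W)\le\alpha$. By (\ref{reduced}) we have
$\alpha(W)\ge\alpha|W|/n=|W|/r$. Hence $r\,\alpha(A)\le n-|W|=|N[A]|$.

\noindent (ii) Define $A_0=N(u)\setminus X$ and $A_{i+1}=N[A_i]\setminus X$.
These sets increase with $i$, so each has independence number at least $\beta$.
By (i),
\[ |A_{i+1}|\ \ge\ r\,\alpha(A_i)-\frac{\beta r}{10}
\ \ge\ \frac{9}{10}\,r\,\alpha(A_i). \]
In particular $|A_1|\ge\frac{9}{10}\beta r$. If $|A_i|\le n/2$, then
(\ref{reduced}) gives
$r\,\alpha(A_i)\ge n^{1/3}|A_i|^{2/3}\ge 2^{1/3}|A_i|\ge\frac54|A_i|$, and
therefore $|A_{i+1}|\ge\frac98|A_i|$.

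Let $k=1+\lfloor 9\log(\alpha/\beta)\rfloor$. Since $(9/8)^9>e$, we have
$(9/8)^k\ge\alpha/\beta$. It follows that $|A_k|>n/2$, for otherwise we would
get
\[ |A_k|\ \ge\ \frac{9}{10}\beta r\left(\frac98\right)^{k-1}
=\ \frac45\beta r\left(\frac98\right)^{k}\ \ge\ \frac45 n. \]
The set grown from $v$ in the same way also has more than $n/2$ vertices, so
the two sets meet. Hence $G-X$ contains a path from a neighbor of $u$ to a
neighbor of $v$ with at most $2k+1\le 18\log(e\alpha/\beta)$ vertices.
\end{proof}

The second lemma holds in every graph. It finds a set that has few nonadjacent
pairs and yet is made up of independent sets of a common size $\beta$. The
descent in its proof is modeled on \cite[Lemma 3.2]{FLS}, but here the ratio
changes from step to step.

\begin{lemma}\label{blocks}
Let $b$ be a positive integer and let $t>0$ be real. For every graph with at
least $2\cdot 15^b\,t$ vertices, there are an integer $\beta\in\{1,\dots,b\}$
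and a vertex set $S$ with $t\le|S|\le t+b$, such that $S$ is a disjoint union
of independent sets of size $\beta$ and contains at most
$8(\beta t/b)^2+\beta|S|$ nonadjacent pairs.
\end{lemma}
\begin{proof}
For $1\le j\le b$ put $\rho_j=j^2/(2b^2)\le 1/2$. From $b!\ge(b/e)^b$ we get
\[ \rho_1\rho_2\cdots\rho_b\ \ge\ (2e^2)^{-b}\ \ge\ 15^{-b}. \]
Start with $\beta=b$ and with $U$ equal to the whole vertex set. As long as
some $W\subseteq U$ has $|W|\ge\rho_\beta|U|$ and $\alpha(W)\le\beta-1$,
replace $U$ by $W$ and $\beta$ by $\beta-1$. A nonempty set has positive
independence number, so the process stops with $\beta\ge1$. At that point
$|U|\ge 2t$, and
\begin{equation}\label{stop}
\mbox{every $W\subseteq U$ with $|W|\ge\rho_\beta|U|$ contains an independent
set of size $\beta$.}
\end{equation}

The set $U$ contains at most $\rho_\beta|U|^2$ nonadjacent pairs. This is clear
if $\beta=b$, as $\rho_b=1/2$. If $\beta<b$, then $\alpha(U)\le\beta$. So for
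each $v\in U$, the non-neighbors of $v$ in $U\setminus\{v\}$ contain no
independent set of size $\beta$, and by (\ref{stop}) there are fewer than
$\rho_\beta|U|$ of them.

By (\ref{stop}) we can remove independent sets of size $\beta$ from $U$ until
less than half of $U$ remains. This gives $Q\ge|U|/(2\beta)\ge t/\beta$
disjoint independent sets, which we call {\em blocks}. Choose
$q=\lceil t/\beta\rceil$ distinct blocks uniformly at random, and let $S$ be
their union. Then $t\le|S|\le t+b$, and at most $\beta|S|$ pairs of $S$ lie
within a block. If $q=1$, we are done. Otherwise $q\le 2t/\beta$, and two given
blocks are both chosen with probability at most $(q/Q)^2\le(4t/|U|)^2$. So the
expected number of nonadjacent pairs of $S$ that meet two blocks is at most
$16\rho_\beta t^2=8(\beta t/b)^2$, and some choice of $S$ is as required.
\end{proof}

\subsection{Outline of the proof}

We apply Lemma \ref{blocks}, with $b$ of order $\log n$, inside a set whose
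independence number is least among all sets of at least $r/2$ vertices. Then
{\em every} set of that size has independence number at least $\beta$, so Lemma
\ref{paths} can join any two vertices that still have $r/2$ unused neighbors.
We may use up $\beta r/10$ vertices, and each path costs $O(\alpha/\beta)$ of
them, so we can afford on the order of $\beta^2n/\alpha^2$ paths. We need on
the order of $(\beta t/b)^2$ paths. The unknown $\beta$ cancels, which leaves
$t$ of order $bn^{1/2}/\alpha$. Finally, since independent sets expand, only a
small part of each block can run short of unused neighbors, and we discard that
part.

\section{Proof of Theorem \ref{main1}}

Let $G$ be a reduced graph with $n$ vertices and independence number $\alpha$,
where $n$ is sufficiently large. Put
\[ r=\frac n\alpha,\qquad b=\left\lfloor\frac{\log n}{6}\right\rfloor,\qquad
t=\frac{b\,n^{1/2}}{40\,\alpha}=\frac{b\,r}{40\,n^{1/2}}. \]
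Applying (\ref{reduced}) to a single vertex gives $\alpha\le n^{2/3}$, so
$r\ge n^{1/3}$.

Among all sets of at least $r/2$ vertices, let $R$ be one with the least
independence number. Since $15^b\le n^{0.46}$, we have $2\cdot15^b\,t=o(r)$.
So Lemma \ref{blocks} applies to $G[R]$ and gives an integer $\beta$ and a set
$S\subseteq R$, partitioned into independent blocks of size $\beta$. As
$\beta\le\alpha(R)\le\alpha$, the choice of $R$ shows that
\begin{equation}\label{large}
\alpha(W)\ge\beta\qquad\mbox{for every set $W$ of at least $r/2$ vertices of $G$.}
\end{equation}

Let $\ell=18\log(e\alpha/\beta)$. Take a maximal family $\mathcal P$ of paths
joining distinct nonadjacent pairs of $S$, such that each path has at most
$\ell$ internal vertices, and the interiors are disjoint from one another and
from $S$. Let $X$ consist of $S$ and all these interiors. By the bound on the
number of nonadjacent pairs in $S$,
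\[ |X|\ \le\ |S|+\ell\,|\mathcal P|
\ \le\ 8\ell\left(\frac{\beta t}{b}\right)^2+2\beta\ell|S|. \]
Since $\log(ex)\le x$, we have $\ell\le18\alpha/\beta$, so the first term on
the right is at most
\[ 8\cdot\frac{18\alpha}{\beta}\cdot\frac{\beta^2n}{1600\,\alpha^2}
\ =\ \frac{9}{100}\,\beta r. \]
For the second term, $\ell=O(\log n)$ and $|S|\le t+b$ give
$\ell|S|=O\big((rn^{-1/2}+1)\log^2n\big)$, which is $o(r)$ because
$r\ge n^{1/3}$. Therefore $|X|\le\beta r/10$.

Call a vertex $v\in S$ {\em good} if $|N(v)\setminus X|\ge r/2$, and {\em bad}
otherwise. Let $I$ be the set of bad vertices in one block. Then $I$ is
independent and contained in $X$, so Lemma \ref{paths}(i) gives
\[ r|I|\ \le\ |N[I]|\ \le\ |X|+\frac r2|I|. \]
Thus $|I|\le 2|X|/r\le\beta/5$. Summing over the blocks, at least $4|S|/5$
vertices are good.

Every two nonadjacent good vertices $u,v$ are joined by a path of $\mathcal P$.
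Indeed, by (\ref{large}) both $N(u)\setminus X$ and $N(v)\setminus X$ have
independence number at least $\beta$, so otherwise Lemma \ref{paths}(ii) would
provide a path that could be added to $\mathcal P$. These paths, together with
the edges between adjacent good vertices, form a clique subdivision whose
branch vertices are the good vertices. Hence, for large $n$,
\[ \sigma(G)\ \ge\ \frac45\,t\ =\ \frac{b\,n^{1/2}}{50\,\alpha}
\ \ge\ \frac{n^{1/2}\log n}{320\,\alpha}, \]
as required. \qed

\section{Concluding Remarks}

The exponent $2/3$ in (\ref{reduced}) was chosen for convenience. An exponent
below $1$ makes the sets in Lemma \ref{paths} grow geometrically, and an
exponent above $1/2$ ensures that nothing is lost in Section 2 when $F$ is much
smaller than $G$.

Fox, Lee and Sudakov reach Theorem \ref{main} through a lower bound on
$\sigma(G)$ in terms of $n$ and $\alpha(G)$ \cite[Theorem 1.2]{FLS}. Our proof
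bypasses that estimate and does not reprove it. Their estimate has the same
order as the bound in Theorem \ref{main1} above when $\alpha=\Theta(\log n)$,
and is stronger when $\alpha/\log n$ tends to zero or infinity. The extra
strength is not needed for Theorem \ref{main}.

Together with the lower bound from random graphs recorded in \cite{FLS}, the
proof shows that
\[ \frac{1}{e\sqrt2}-o(1)\ \le\ \frac{H(n)\log n}{n^{1/2}}\ \le\ 960 \]
for large $n$. We do not know whether the middle quantity converges, or whether
random graphs are asymptotically extremal.

\end{document}
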